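\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sbb}{\mathbb{S}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\Fb}{\overline{F}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\Ric}{Ric}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\begin{center}
{\LARGE Conformal flows by arbitrary increasing functions of the scalar curvature\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that the flow $\partial_tg=-(F(R)-\Fb)g$ on a closed manifold exists for all time and converges smoothly to a metric of constant scalar curvature, for every smooth $F\colon\R\to\R$ with $F'>0$ and every initial metric. No growth, convexity or homogeneity of $F$ is assumed. This proves the convergence expected by Lye--Vertman--Vitti for generalized Yamabe flows. On closed surfaces, it follows that the normalized two-loop renormalization group flow converges throughout its parabolic regime. We also show that the unnormalized two-loop flow shrinks $2$-spheres to round points. The main tool is a gradient estimate independent of $F$, modelled on a Lorentz reflection argument in the Minkowski lightcone.
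\end{abstract}

\section{Introduction}
By the work of Hamilton \cite{hamilton} and Chow \cite{chow1}, normalized Ricci flow deforms every metric on a closed surface to one of constant curvature. In dimension $n\ge3$ its role is taken by the Yamabe flow, whose convergence was established in increasing generality by Chow \cite{chow2}, Ye \cite{ye}, Schwetlick--Struwe \cite{ss} and Brendle \cite{b1,b2}. Both flows are the case $F(s)=s$ of
\begin{equation}\label{flow}
\partial_tg=-\big(F(R)-\Fb\big)g,
\end{equation}
where $R$ is the scalar curvature of $g$ and $\Fb$ is the mean value of $F(R)$. The equation is parabolic where $F'>0$, and it is fully nonlinear unless $F$ is affine.

Lye--Vertman--Vitti \cite{lvv} introduced \eqref{flow} under the name of generalized Yamabe flow. They proved convergence for initial metrics of negative scalar curvature, and long-time existence for a class of speeds in the flat and positive cases. They expected convergence in the latter two cases, but left it open. An older instance comes from quantum field theory. On a surface, the two-loop renormalization group flow of the nonlinear sigma model, or RG-2 flow, has speed $F(s)=s+\frac\alpha4s^2$ with $\alpha>0$. Oliynyk \cite{oliynyk} studied it for negative Euler characteristic. Its normalized version was proposed by Gimre--Guenther--Isenberg \cite{ggi} and investigated by Branding \cite{branding}, who asked whether it uniformizes closed surfaces as Ricci flow does.

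Here we prove that parabolicity alone is enough. For every smooth $F\colon\R\to\R$ with $F'>0$, and for a large class of speeds defined on half-lines, the flow \eqref{flow} exists for all time (Theorem \ref{thm_existence}) and converges smoothly to a metric of constant scalar curvature (Theorem \ref{thm_main}). There is no restriction on the dimension, the conformal class or the initial energy. As for the Yamabe flow, convergence in positive non-spherical classes rests on the positive mass theorem (Remark \ref{rem_pmt}). In particular, normalized RG-2 flow converges on every closed surface whenever it is initially parabolic (Corollary \ref{cor_rg}). We further show that the unnormalized RG-2 flow on $\Sbb^2$ ends in a round point (Theorem \ref{thm_rg}).

The difficulty is that $F'$ may degenerate or oscillate at large curvature, so that the estimates must not depend on the size of $F'$. On the sphere, a gradient estimate of this kind follows from reflections, as in \cite{ye,bsy}. In the Minkowski lightcone it says that the evolving cross section remains uniformly spacelike. We show that a local form of this property survives on an arbitrary manifold (Theorem \ref{thm_gradient}). The gradient of the conformal factor then serves as a barrier for the curvature, because every term in its evolution equation carries the factor $F'$. To rule out concentration, we combine an inequality of Brendle with the observation that the running maximum of the conformal factor is a subsolution of an elliptic equation.

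Section \ref{sec_prelim} collects the evolution equations and integral estimates. Section \ref{sec_cone} contains the gradient and speed estimates. Long-time existence is proven in Section \ref{sec_existence} and convergence in Section \ref{sec_conv}. Section \ref{sec_rg} treats the unnormalized RG-2 flow, and Section \ref{sec_comments} discusses the scope of the method.

\section{Preliminaries}\label{sec_prelim}
Let $M$ be a closed, connected manifold of dimension $n\ge2$. We call a smooth function $F$ on $J=(s_0,\infty)$ an \emph{admissible speed} if $F'>0$ and one of the following holds:
\begin{itemize}
\item[(a)] $-\infty\le s_0<0$;
\item[(b)] $s_0=0$, and $F$ is bounded from below and unbounded from above.
\end{itemize}
Case (a) contains all speeds defined on $\R$ and the RG-2 speed. Case (b) contains all positive powers. The scalar curvature of a solution is always required to take values in $J$, and we write $F,F'$ for $F(R),F'(R)$.

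We fix a background metric $g_0$ in the conformal class and write $g=e^{2w}g_0$. The symbols $\nabla$, $\Delta$, $|\cdot|$, $d$, $R_0$, $\Ric_0$, $\d V_0$ refer to $g_0$, while $\Delta_g$ and $\d V$ refer to $g$. Then
\begin{equation}\label{scal}
R=e^{-2w}\big(R_0-2(n-1)\Delta w-(n-1)(n-2)|\nabla w|^2\big)
\end{equation}
and $\Delta_gf=e^{-2w}(\Delta f+(n-2)\langle\nabla w,\nabla f\rangle)$. We consider
\begin{equation}\label{general}
\partial_tw=-\tfrac12\big(F-\beta(t)\big),
\end{equation}
which is \eqref{flow} for $\beta=\Fb$ and the unnormalized flow for $\beta=0$. Short-time existence and uniqueness are standard, cf.\ \cite{lvv,branding,oliynyk}. The flow \eqref{flow} preserves the volume. Since admissibility is invariant under rescaling, we assume that this volume is $1$. Constants $c,C>0$ may change from line to line. Unless stated otherwise, they depend only on $F$, $g_0$ and the initial metric.

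We set $\Box:=\partial_t-(n-1)F'\Delta_g$.

\begin{lem}[Evolution Equations]\label{lem_evol}
Along \eqref{general},
\begin{align}
\partial_tR&=(n-1)\Delta_gF+R(F-\beta),\qquad \Box F=F'R(F-\beta),\label{evolR}\\
\Box|\nabla w|^2&=F'\Big(2R|\nabla w|^2-e^{-2w}\langle\nabla R_0,\nabla w\rangle\notag\\
&\qquad\qquad-2(n-1)e^{-2w}\big(|\nabla^2w|^2+\Ric_0(\nabla w,\nabla w)\big)\Big).\label{evolgrad}
\end{align}
\end{lem}
\begin{proof}
Differentiating \eqref{scal} in time gives \eqref{evolR}. Next, $\partial_t|\nabla w|^2=-F'\langle\nabla w,\nabla R\rangle$. We insert the gradient of \eqref{scal} and use the Bochner formula $2\langle\nabla w,\nabla\Delta w\rangle=\Delta|\nabla w|^2-2|\nabla^2w|^2-2\Ric_0(\nabla w,\nabla w)$.
\end{proof}

\begin{lem}\label{lem_reg}
Let $\beta=\Fb$ or $\beta=0$. Suppose that on $[0,T)$, $T\le\infty$, the functions $w$ and $|\nabla w|$ are bounded and $R$ stays in a compact subset of $J$. Then all derivatives of $w$ are bounded on $[0,T)$. If $T<\infty$, the solution extends past $T$.
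\end{lem}
\begin{proof}
The operator $\Box$ is uniformly parabolic with bounded coefficients, and $\Box F$ is bounded. By the Krylov--Safonov estimate \cite{ks}, $F$ and hence $R$ are uniformly H\"older continuous in space and time. As $\Delta w$ and $\partial_tw$ are bounded, the same holds for $w$ and $\nabla w$, and thus for $\beta$ and the coefficients of $\Box$. Schauder estimates for \eqref{evolR} and \eqref{scal} now give all higher bounds by induction.
\end{proof}

For a solution of \eqref{flow} we define $m:=\min\{0,\min R(\cdot,0)\}$ and
\[
r:=\int_MR\d V,\qquad D:=\int_M(R-r)\big(F-F(r)\big)\d V=\int_MR(F-\Fb)\d V\ge0.
\]

\begin{lem}\label{lem_int}
Along \eqref{flow}, the following holds with constants independent of time.
\begin{enumerate}
\item[\emph{(i)}] $R\ge m$. In particular, $F\ge F_0$ for some constant $F_0$.
\item[\emph{(ii)}] $r'=-\frac{n-2}2D$, and $r$ stays in a compact subset of $J$. If $n\ge3$, then $\int D\d t\le C$. If $n=2$, then $\frac{\d}{\d t}\int_M(|\nabla w|^2+R_0w)\d V_0=-\frac12D$.
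\item[\emph{(iii)}] $\int_M|R-r|\d V+\int_M|F-\Fb|\d V+|\Fb-F(r)|\le C(\sqrt D+D)$.
\item[\emph{(iv)}] If $n\ge3$, then $\|R-r\|_{L^{2n/(n+2)}(g)}\le C\sqrt D$.
\end{enumerate}
\end{lem}
\begin{proof}
At a negative minimum of $R$ we have $F\le\Fb$, so $\partial_tR\ge0$ by \eqref{evolR}. This gives (i). The identities in (ii) follow from \eqref{scal}, \eqref{evolR} and $\partial_t\d V=-\frac n2(F-\Fb)\d V$. For $n=2$, $r$ is constant. For $n\ge3$, it is bounded from below by $m\in J$ in case (a), and by the Yamabe constant in case (b), where the latter is positive.

Let $f:=(R-r)(F-F(r))$. By (ii), there is $\delta>0$ such that $F'$ lies between two positive constants on $[r-\delta,r+\delta]$ for all times. Hence
\begin{equation}\label{split}
|R-r|+|F-F(r)|\le\begin{cases}C\sqrt f&\text{where }|R-r|\le\delta,\\ Cf&\text{where }|R-r|>\delta.\end{cases}
\end{equation}
The second line uses $|F-F(r)|\ge c$, which holds there by monotonicity. Integration yields (iii).

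For a smooth convex function $\Psi$, \eqref{evolR} gives
\[
\frac{\d}{\d t}\int_M\Psi(R)\d V\le\int_M\big(R\Psi'(R)-\tfrac n2\Psi(R)\big)(F-\Fb)\d V.
\]
Taking $\Psi(s)=(s^2+\varepsilon)^{n/4}$ and $\varepsilon\to0$, we see that $\|R\|_{L^{n/2}(g)}$ is nonincreasing. On $\{|R-r|\le\delta\}$, we now estimate the norm in (iv) by the $L^2$ norm. On the complement, we use $\|\cdot\|_{L^{2n/(n+2)}}^2\le\|\cdot\|_{L^1}\|\cdot\|_{L^{n/2}}$. By \eqref{split}, both parts are at most $C\sqrt D$.
\end{proof}

\section{Gradient estimates modelled on the standard lightcone}\label{sec_cone}
We begin with the unit sphere $(\Sbb^n,g_0)\subset\R^{n+1}$. Let $\xi(x):=(1,x)$ in the Minkowski spacetime $\R^{n+1,1}$, so that $\langle\xi(x),\xi(y)\rangle=-\frac12|x-y|^2$. The cross section $X=e^w\xi$ of the future lightcone has induced metric $e^{2w}g_0$, cf.\ \cite{fg}. Thus \eqref{general} moves a cross section along the null generators, as in Wolff's description \cite{wolff} of $2d$-Ricci flow, and it commutes with Lorentz transformations. The following is the reflection argument of \cite{ye,bsy} in this language, see also \cite{cg}.

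\begin{prop}\label{prop_sphere}
For every solution of \eqref{general} on $\Sbb^n$ there is $L>0$, depending only on $w(\cdot,0)$, such that for all $x,y,t$
\begin{equation}\label{spacelike}
w(x,t)-w(y,t)\le2\arsinh\big(\tfrac L2|x-y|\big).
\end{equation}
In particular, $|\nabla w|\le L$.
\end{prop}
\begin{proof}
By concavity, the right hand side is at least $|x-y|\arsinh L$. So \eqref{spacelike} holds at $t=0$ if $L$ is large.

Let $N$ be a unit spacelike vector with time component $N^0=L$, and let $S(X):=X-2\langle X,N\rangle N$. Then $S\xi(x)=j(x)\xi(\phi(x))$, where $\phi$ is a conformal involution and $j=1-2L\langle\xi,N\rangle>0$. The reflection $S$ maps the cross section of $w$ to that of $w_N:=w\circ\phi-\log j$, whose metric is $\phi^*g$. Hence $w_N$ solves \eqref{general} with the same $\beta$.

From $\langle\xi,S\xi\rangle=-2\langle\xi,N\rangle^2$ we get $j|x-\phi(x)|^2=4\langle\xi,N\rangle^2$. On the cap $\Omega:=\{\langle\xi,N\rangle>0\}$ this yields
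\[
\sinh\big(-\tfrac12\log j\big)=\frac{1-j}{2\sqrt j}=\frac L2|x-\phi(x)|.
\]
So for $x\in\Omega$, the inequality $w(x)\le w_N(x)$ is precisely \eqref{spacelike} for the pair $(x,\phi(x))$. It holds initially, and $w=w_N$ on $\partial\Omega$. Since $F'>0$, the difference $w-w_N$ solves a linear parabolic equation, and $w\le w_N$ on $\Omega$ is preserved.

Finally, every pair $x\ne y$ arises in this way. Define $j\in(0,1)$ by $1-j=L\sqrt j\,|x-y|$ and take $N=(\xi(x)-j\xi(y))/(\sqrt j\,|x-y|)$.
\end{proof}

\begin{rem}
Inequality \eqref{spacelike} says that $X^0(x)-X^0(y)$ is at most $L$ times the Lorentzian length of the chord $X(x)-X(y)$. A general manifold has no reflections, but a perturbation of \eqref{spacelike} can be propagated for nearby points by a two-point maximum principle, cf.\ \cite{il,andrews}. We vary the two points by vectors of equal length with respect to $g$, just as $\phi$ would at a point of contact. Conformal scalings of this kind are familiar from gradient estimates for elliptic equations \cite{li,lnw}.
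\end{rem}

\begin{thm}\label{thm_gradient}
Let $w$ solve \eqref{general} on $M\times[0,T)$, with $\osc w(\cdot,t)\le H$ for all $t$. Then $|\nabla w|\le L$, where $L$ depends only on $g_0$, $H$ and $\max|\nabla w(\cdot,0)|$.
\end{thm}
\begin{proof}
We first construct the modulus. Let $\sigma_0:=4\sinh\frac{H+1}2$ and $k(\sigma):=\varepsilon e^{n\sigma}$, where $\varepsilon>0$ is fixed with $\sigma_0k(\sigma_0)\le\frac12$. On $[0,\sigma_0]$, define
\[
P:=\sigma\exp\Big(-\int_0^\sigma k\Big),\qquad \Phi:=2\arsinh\frac P2,\qquad\tau:=\tanh\frac\Phi2,\qquad h:=\frac{P'}P=\frac1\sigma-k.
\]
Then $\frac\sigma2\le P\le\sigma$ and $\frac1{2\sigma}\le h\le\frac1\sigma$. Moreover, $\Phi(\sigma_0)\ge H+1$, $\Phi=\sigma-\varepsilon\sigma^2+O(\sigma^3)$, and $\Phi\ge\tau\ge c_0\sigma$ for some $c_0>0$. We have $\Phi'=2\tau h$ and $\Phi''=2\tau(h'+(1-\tau^2)h^2)$. Using $\tau^2\le\tau\le\frac\sigma2$ and $k\le\frac1\sigma$, we find
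\begin{equation}\label{ode}
\begin{split}
\Phi''+(n-1)\frac{\tau^2\Phi'}\sigma-\frac{n-2}2\tau(\Phi')^2
&=2\tau\Big(-nk-\frac{2k}\sigma+k^2+(n-1)\tau^2hk\Big)\\
&\le-\frac{2\tau k}\sigma\le-2\varepsilon c_0.
\end{split}
\end{equation}

We claim that for large $L$
\begin{equation}\label{claim}
w(x,t)-w(y,t)<\Phi\big(Ld(x,y)\big)\quad\text{whenever }0<d(x,y)\le\sigma_0/L.
\end{equation}
This implies the theorem. We take $L$ so large that \eqref{claim} holds at $t=0$ and $\sigma_0/L$ is less than the injectivity radius.

Suppose the weak form of \eqref{claim} holds at some time. Along any unit speed geodesic $\gamma$, we then have
\[
2s\langle\nabla w,\gamma'(0)\rangle+O(s^3)=w(\gamma(s))-w(\gamma(-s))\le2Ls-4\varepsilon L^2s^2+O(s^3).
\]
Hence $|\nabla w|<L$, and \eqref{claim} holds near the diagonal for all nearby times. It also holds for $d=\sigma_0/L$. If \eqref{claim} fails, there is therefore a first time $t>0$ at which equality is attained, at a pair $x,y$ with $0<d<\sigma_0/L$. There $\partial_tw(x)\ge\partial_tw(y)$. As $F$ is strictly increasing,
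\begin{equation}\label{order}
R(x)\le R(y).
\end{equation}

Let $e_1,\dots,e_n$ be a parallel orthonormal frame along the minimizing geodesic from $y$ to $x$, with $e_n$ tangent. We evaluate $\Phi$ and $\tau$ at $\sigma=Ld$. Then $\nabla w=L\Phi'e_n$ at both points. Put $\lambda:=e^{w(x)-w(y)}=e^\Phi$, so that $\tau=\frac{\lambda-1}{\lambda+1}$. We move $(x,y)$ along geodesics with the following velocities.
\begin{itemize}
\item For $(e_n,-\lambda e_n)$, the distance changes linearly at rate $1+\lambda$.
\item For $(e_i,\lambda e_i)$ with $i<n$, its first variation vanishes. Let $-\kappa\le0$ be a lower bound for the sectional curvature of $g_0$. Testing the index form with the linear interpolation of $\lambda e_i$ and $e_i$ bounds the second variation by $(\lambda-1)^2/d+\kappa\lambda^2d$.
\end{itemize}
Summing the second derivative tests, we obtain
\[
\Delta w(x)-\lambda^2\Delta w(y)\le(1+\lambda)^2\Big(L^2\Phi''+(n-1)L^2\frac{\tau^2\Phi'}\sigma+(n-1)\kappa\sigma\Phi'\Big).
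\]
On the other hand, \eqref{scal} gives
\begin{align*}
e^{2w(x)}\big(R(x)-R(y)\big)={}&R_0(x)-\lambda^2R_0(y)-2(n-1)\big(\Delta w(x)-\lambda^2\Delta w(y)\big)\\
&+(n-1)(n-2)(1+\lambda)^2\tau L^2(\Phi')^2.
\end{align*}
By \eqref{ode} and $\sigma\Phi'\le2$, we conclude that
\[
\frac{e^{2w(x)}\big(R(x)-R(y)\big)}{2(n-1)(1+\lambda)^2}\ge2\varepsilon c_0L^2-2(n-1)\kappa-\max|R_0|.
\]
For large $L$, this contradicts \eqref{order}.
\end{proof}

The gradient in turn controls the speed. We use a quotient as in Tso \cite{tso}, with $|\nabla w|^2$ in place of the support function.

\begin{prop}\label{prop_speed}
Let $w$ solve \eqref{general} on $[0,t]$ with $|\nabla w|\le L$ and $F,\beta\ge F_0$. Then
\[
F-F_0+1\le2\big(F(\rho_t)-F_0+1\big),\qquad\rho_t:=\max\Big\{\max R(\cdot,0),\ C\max_{M\times[0,t]}e^{-2w}\Big\},
\]
where $C$ depends only on $g_0$ and $L$.
\end{prop}
\begin{proof}
Let $G:=F-F_0+1$, $K:=2L^2+1$ and $\zeta:=K-|\nabla w|^2\in[\frac K2,K]$. It suffices to show that $R\le\rho_t$ at a maximum point of $G/\zeta$ on $M\times[0,t]$. We may assume that time and $R$ are positive there. Then $\Box G\le F'RG$ by \eqref{evolR}, and
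\[
0\le\frac{\Box G}G+\frac{\Box|\nabla w|^2}\zeta.
\]
Put $\widehat R:=e^{2w}R$. By \eqref{scal}, $|\nabla^2w|^2\ge c\widehat R^2-C$. We insert \eqref{evolgrad} and divide by $F'e^{-2w}$ to find $0\le C\widehat R+C-c\widehat R^2$. Hence $\widehat R\le C$.
\end{proof}

\section{Long-time existence}\label{sec_existence}
We choose the background metric according to the following three types of conformal classes:
\begin{itemize}
\item[(N)] $R_0<0$ or $R_0\equiv0$;
\item[(S)] $(M,g_0)$ is the unit sphere;
\item[(P)] $n\ge3$, $R_0>0$, and $(M,g_0)$ is not conformally equivalent to the round sphere.
\end{itemize}
The only remaining case is $\R P^2$, where we pass to the double cover.

\begin{prop}\label{prop_c0}
Let $w$ solve \eqref{flow} on $[0,T)$, $T\le\infty$. For type \emph{(P)}, assume that $\int_0^T\sqrt D\d t<\infty$. Then $w$ is bounded on $M\times[0,T)$.
\end{prop}
\begin{proof}
As the volume is fixed, it suffices to bound $\osc w$. For type (S) this is Proposition \ref{prop_sphere}. For type (N), let $x$ be a maximum point and $y$ a minimum point of $w(\cdot,t)$. If $R_0\equiv0$, or if $e^{2\osc w}\ge\max|R_0|/\min|R_0|$, then
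\[
R(x)\ge e^{-2w(x)}R_0(x)\ge e^{-2w(y)}R_0(y)\ge R(y).
\]
So $\osc w$ is nonincreasing whenever it is large.

For type (P), let $u:=e^{\frac{n-2}2w}$, $p:=\frac{n+2}{n-2}$ and $\mathcal L:=-\frac{4(n-1)}{n-2}\Delta+R_0$, so that $\mathcal Lu=Ru^p$. Constants may now depend on $\int_0^T\sqrt D\d t$. By Lemma \ref{lem_int} (ii) and (iii), the function $b(t):=\frac{n-2}4\int_0^t(\Fb-F(r))$ is bounded, and
\[
\int_0^T\!\!\int_M|\partial_tu^{p+1}|\d V_0\d t=\frac n2\int_0^T\!\!\int_M|F-\Fb|\d V\d t<\infty.
\]
Hence $v:=e^{-b}u$ satisfies
\[
\partial_tv=-\tfrac{n-2}4\big(F-F(r)\big)v,\qquad U:=\sup_{t<T}v(\cdot,t)\in L^{p+1}(g_0).
\]

Fix $T'<T$ and consider the running maximum $W:=\max_{[0,T']}v$. It is semiconvex, and thus twice differentiable almost everywhere. Let $x$ be such a point, with $W(x)=v(x,t)$. If $t>0$, then $\partial_tv(x,t)\ge0$, so $R(x,t)\le r(t)\le r(0)$. For $t=0$ as well as $t>0$, we thus have $R(x,t)\le\max R(\cdot,0)$. Since $v(\cdot,t)$ touches $W$ from below at $x$,
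\[
\mathcal LW(x)\le\mathcal Lv(x,t)\le CW(x)^p.
\]
The singular part of the distribution $\Delta W$ is a nonnegative measure, so $\mathcal LW\le CW^p$ holds weakly. Let $\mu:=\max W=W(x_0)$. The Green's function of $\mathcal L$ is positive and at most $Cd^{2-n}$, whence
\[
\mu\le C\int_Md(x_0,\cdot)^{2-n}W^p\d V_0.
\]
We split the integral at the radii $\delta\mu^{-2/(n-2)}$ and $\varrho$, and use H\"older's inequality in between. This gives
\[
\mu\le C\delta^2\mu+C\delta^{-\frac{n-2}2}\mu\,\|U\|^p_{L^{p+1}(B_\varrho(x_0))}+C\varrho^{2-n}.
\]
Choosing first $\delta$ and then $\varrho$ small, independently of $x_0$ and $T'$, we obtain $\mu\le C$. So $u\le C$.

Finally, let $\kappa:=|m|\sup u^{p-1}$. Then $(\mathcal L+\kappa)u\ge0$ by Lemma \ref{lem_int} (i). The Green's function of $\mathcal L+\kappa$ has a positive lower bound, so
\[
u\ge c\int_M(R_0+\kappa)u\d V_0\ge c\int_Mu^{p+1}\d V_0=c.\qedhere
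\]
\end{proof}

\begin{thm}\label{thm_existence}
For every admissible speed and every initial metric with scalar curvature in $J$, the solution of \eqref{flow} exists for all time.
\end{thm}
\begin{proof}
Suppose the maximal time $T$ is finite. For type (P), Lemma \ref{lem_int} (ii) gives $\int_0^T\sqrt D\d t<\infty$. By Proposition \ref{prop_c0}, Theorem \ref{thm_gradient} and Proposition \ref{prop_speed}, the functions $w$, $|\nabla w|$ and $F$ are then bounded for all three types. So $|F-\Fb|\le C$, and the maximum principle for \eqref{evolR} gives $R\le Ce^{Ct}$. Moreover, $R\ge m$ in case (a) and $R\ge ce^{-Ct}$ in case (b). Thus $R$ stays in a compact subset of $J$, and Lemma \ref{lem_reg} extends the solution.
\end{proof}

\section{Convergence to constant scalar curvature}\label{sec_conv}
We can now state the main result.

\begin{thm}\label{thm_main}
Let $M$ be a closed, connected manifold of dimension $n\ge2$ and let $F$ be an admissible speed. For every initial metric with scalar curvature in $J$, the solution of \eqref{flow} converges in $C^\infty$ to a metric of constant scalar curvature as $t\to\infty$. The convergence is exponential if $n=2$, if the Yamabe constant is nonpositive, or if the conformal class is that of the round sphere.
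\end{thm}

Taking $F(s)=s+\frac\alpha4s^2$ on $J=(-\frac2\alpha,\infty)$, we obtain:

\begin{cor}\label{cor_rg}
Let $\alpha>0$. On a closed surface, the normalized RG-2 flow starting from any metric with $1+\frac\alpha2R>0$ exists for all time and converges exponentially to a metric of constant curvature.
\end{cor}

For type (P) we need the following inequality, which makes no reference to any flow. We use the notation $u,p,\mathcal L$ of Section \ref{sec_existence}.

\begin{thm}[Brendle \cite{b1,b2}, cf.\ {\cite[Section 5]{bm}}]\label{thm_brendle}
Let $(M,g_0)$ be of type \emph{(P)} and $\rho>0$. Let $u_\nu>0$ be smooth functions with $\int_Mu_\nu^{p+1}\d V_0=1$ and
\[
\epsilon_\nu:=\|\mathcal Lu_\nu-\rho u_\nu^p\|_{L^{2n/(n+2)}(g_0)}\to0.
\]
Then there are $\gamma\in(0,1)$ and $C>0$ such that, along a subsequence,
\[
\int_Mu_\nu\mathcal Lu_\nu\d V_0-\rho\le C\epsilon_\nu^{1+\gamma}.
\]
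\end{thm}

\begin{rem}\label{rem_pmt}
For $n\le5$ and for locally conformally flat metrics, Theorem \ref{thm_brendle} is proven in \cite{b1} and stated in this form in \cite{bm}. For $n\ge6$, it is obtained in \cite{b2} by the same argument with refined test functions. There $M$ is assumed to be spin, unless the Weyl tensor nowhere vanishes to high order. The spin assumption serves only to apply the positive mass theorem, which is now available in all dimensions \cite{sy,bw}. This is the only point at which the positive mass theorem enters.
\end{rem}

\begin{lem}\label{lem_length}
For type \emph{(P)}, we have $\int_0^\infty\sqrt D\d t<\infty$.
\end{lem}
\begin{proof}
Let $\rho:=\lim r>0$ and $y:=r-\rho\ge0$. We claim that there is $\gamma\in(0,1)$ with
\begin{equation}\label{loj}
y\le CD^{\frac{1+\gamma}2}\quad\text{for large }t.
\end{equation}
Otherwise there are $t_\nu\to\infty$ with $y>\nu D^{(1+1/\nu)/2}$ at $t_\nu$. In particular, $D(t_\nu)\to0$. For $u_\nu=u(\cdot,t_\nu)$, Lemma \ref{lem_int} (iv) gives
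\[
\epsilon_\nu=\|R-\rho\|_{L^{2n/(n+2)}(g)}\le C\sqrt D+y\to0.
\]
By Theorem \ref{thm_brendle}, $y\le CD^{(1+\gamma)/2}+Cy^{1+\gamma}$ along a subsequence. Absorbing the last term, we reach a contradiction once $1/\nu<\gamma$ and $\nu$ is large.

If $y$ vanishes at some time, then $D=0$ afterwards. Otherwise, \eqref{loj} and $y'=-\frac{n-2}2D$ give, for large $t$,
\[
\sqrt D\le CDy^{-\frac1{1+\gamma}}\le-C\frac{\d}{\d t}y^{\frac\gamma{1+\gamma}}.\qedhere
\]
\end{proof}

Together with Proposition \ref{prop_c0}, Theorem \ref{thm_gradient}, Proposition \ref{prop_speed} and Lemma \ref{lem_int} (ii), this shows that for all three types
\begin{equation}\label{uniform}
\sup_{M\times[0,\infty)}\big(|w|+|\nabla w|+|F|\big)<\infty,\qquad\int_0^\infty D\d t<\infty.
\end{equation}
This does not yet keep $R$ in a compact subset of $J$, since $F$ may be bounded or $R$ may approach $s_0=0$. The next proposition excludes both possibilities.

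\begin{prop}\label{prop_curv}
Let $\rho:=\lim_{t\to\infty}r$. Then $R\to\rho$ uniformly as $t\to\infty$.
\end{prop}
\begin{proof}
Given $t_\nu\to\infty$, it suffices to prove the claim along a subsequence. We consider the translated flows $w(\cdot,t_\nu+t)$ and suppress $\nu$. We write $o(1)$ for terms that tend to zero as $\nu\to\infty$, uniformly on $M\times[-T,0]$ for every fixed $T$.

\emph{Step 1: The limit metric.} We have $\int_{-T}^0(\sqrt D+D)\d t\to0$. By Lemma \ref{lem_int} (iii) and \eqref{uniform}, a subsequence satisfies $w=w_\infty+o(1)$, where $w_\infty$ is Lipschitz and independent of time. At suitable times in $[-1,0]$ we have $D\to0$, and hence $R\to\rho$ in $L^1$. So $w_\infty$ is a weak solution of $\mathcal Lu=\rho u^p$ if $n\ge3$, or of $R_0-2\Delta w=\rho e^{2w}$ if $n=2$. It is therefore smooth.

From now on we take $e^{2w_\infty}g_0$ as the background metric. Then $R_0=\rho$, $w=o(1)$, and $|\nabla w|$ is still bounded. Put
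\[
q:=R-\rho,\qquad z:=w-\frac12\int_0^t\big(\Fb-F(\rho)\big).
\]
Then $z=o(1)$ by Lemma \ref{lem_int} (iii), and $\partial_tz=-\frac12(F-F(\rho))$. By \eqref{scal},
\[
|\nabla^2w|^2\ge cq^2-C|\nabla w|^2-o(1),\qquad|\Delta_gw|\le C(|q|+1).
\]
Lemma \ref{lem_evol} and Young's inequality now give
\begin{align}
\Box|\nabla w|^2&\le F'\big(-cq^2+C_0|\nabla w|^2+o(1)\big),\label{A}\\
|\Box F|+\big|\Box z+\tfrac12(F-F(\rho))\big|&\le CF'(|q|+1).\label{B}
\end{align}

\emph{Step 2: $\nabla w=o(1)$.} In case (b), $R$ is bounded by \eqref{uniform}. So $\Delta w$ is bounded, and the claim follows from elliptic estimates and $w=o(1)$.

In case (a), fix $\varepsilon\in(0,1)$ and consider
\[
\theta:=|\nabla w|^2+Az^2+\varepsilon z,\qquad A:=C_0+1.
\]
For large $\nu$ we have $\varepsilon+2Az\in[\frac\varepsilon2,2\varepsilon]$ and $\Box z^2\le2z\Box z-F'|\nabla w|^2$. Since $F'$ has a positive lower bound on $[m,\rho]$, \eqref{B} implies
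\[
\Box z\le-\tfrac12\big(F-F(\rho)\big)_++CF'(|q|+1).
\]
We combine this with \eqref{A} and absorb $C\varepsilon|q|$ into $cq^2$. For large $\nu$, this yields
\[
\Box\theta\le F'\big(C_1\varepsilon-|\nabla w|^2\big)-\tfrac\varepsilon4\big(F-F(\rho)\big)_+,
\]
with $C_1$ independent of $\varepsilon$. The function $F'(s)+\frac14(F(s)-F(\rho))_+$ has a positive lower bound $c_1$ on $[m,\infty)$. Where $\theta\ge(C_1+2)\varepsilon$, we have $|\nabla w|^2\ge(C_1+1)\varepsilon$, and therefore $\Box\theta\le-c_1\varepsilon$.

Thus $\max\theta$ decreases at a definite rate as long as it exceeds $(C_1+2)\varepsilon$. As $\theta\le C$, we may start at time $-T-C/(c_1\varepsilon)$ and obtain $\theta\le(C_1+2)\varepsilon$ on $[-T,0]$ for large $\nu$. Since $\varepsilon$ was arbitrary, the claim follows.

\emph{Step 3: The curvature.} Fix $\delta>0$ with $\rho-2\delta\in J$, and let
\[
Q_\pm:=\pm(F+z)+\Lambda|\nabla w|^2.
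\]
For fixed $\Lambda$, Step 2 gives $Q_\pm=\pm F+o(1)$. By \eqref{A} and \eqref{B},
\[
\Box Q_\pm\le F'\big(C(|q|+1)-c\Lambda q^2+o(1)\big)\mp\tfrac12\big(F-F(\rho)\big).
\]
We choose $\Lambda=\Lambda(\delta)$ such that the first term is negative for $|q|\ge\frac\delta2$ and large $\nu$. Where $Q_\pm\ge\pm F(\rho\pm\delta)$, we have $\pm q\ge\frac\delta2$, and hence $\Box Q_\pm\le-c(\delta)<0$. As $Q_\pm$ is bounded, the maximum principle on a long enough interval gives $Q_\pm\le\pm F(\rho\pm\delta)$ at $t=0$. So $|q(\cdot,0)|\le2\delta$ for large $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
By Proposition \ref{prop_curv}, $R$ stays in a compact subset of $J$. By Lemma \ref{lem_reg}, all derivatives of $w$ are bounded on $[0,\infty)$. For type (P), Lemmas \ref{lem_int} (iii) and \ref{lem_length} show that $w(\cdot,t)$ converges in $L^1$, and hence in $C^\infty$. The limit has scalar curvature $\rho$.

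For types (N) and (S), we use an argument known from the linear case, cf.\ \cite{struwe}. By \eqref{evolR}, Proposition \ref{prop_curv} and the Poincar\'e inequality,
\begin{equation}\label{decay}
\begin{split}
\frac{\d}{\d t}\int_M(R-r)^2\d V={}&-2F'(r)\int_M\big((n-1)|\nabla R|_g^2-r(R-r)^2\big)\d V\\
&+o(1)\int_M|\nabla R|_g^2\d V
\end{split}
\end{equation}
as $t\to\infty$. For type (N) we have $\rho\le0$, so the right hand side is at most $-c\int_M(R-r)^2\d V$ for large $t$.

For type (S), every sequence $g(t_\nu)$ with $t_\nu\to\infty$ subconverges smoothly to a metric of constant scalar curvature $\rho$, which is round by Obata's theorem. Its first nonzero eigenvalue is $\frac\rho{n-1}$, the next one is more than twice as large, and the first eigenfunctions are the divergences of the conformal vector fields $Z$. The Kazdan--Warner identity \cite{be} states that $\int_M(R-r)\operatorname{div}_gZ\d V=0$. Hence
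\[
(n-1)\int_M|\nabla R|_g^2\d V\ge\frac32\,r\int_M(R-r)^2\d V
\]
for large $t$, and we reach the same conclusion.

In both cases, $R-r$ decays exponentially in $L^2$. By interpolation, $\partial_tw$ decays exponentially in every $C^k$, which completes the proof.
\end{proof}

\section{The unnormalized RG-2 flow on the $2$-sphere}\label{sec_rg}
The RG-2 flow is not scale invariant, so Corollary \ref{cor_rg} does not describe its singularities. The estimates above nevertheless apply.

\begin{thm}\label{thm_rg}
Let $\alpha>0$ and let $g(t)$, $t\in[0,T)$, be the maximal solution of
\[
\partial_tg=-\Big(R+\frac\alpha4R^2\Big)g
\]
on $\Sbb^2$, starting from a metric with $1+\frac\alpha2R>0$. Then $T<\infty$, the area $a(t)$ tends to zero, and $g(t)/a(t)$ converges in $C^\infty$ to a round metric as $t\to T$.
\end{thm}
\begin{proof}
Let $F(s)=s+\frac\alpha4s^2$ on $J=(-\frac2\alpha,\infty)$. Since $sF(s)\ge0$ on $J$, \eqref{evolR} gives $R\ge m$. By Gauss--Bonnet, $a'\le-8\pi$, so $T<\infty$. By Proposition \ref{prop_sphere}, $|\nabla w|\le L$, and thus $ca\le e^{2w}\le Ca$. As $a$ is decreasing, Proposition \ref{prop_speed} with $F_0=F(m)\le0$ yields $R\le C/a$. By Lemma \ref{lem_reg}, $a\to0$ as $t\to T$.

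Let $\widetilde g:=g/a$ and $\d\widetilde t:=a^{-2}\d t$. Then $\widetilde g$ has unit area, its conformal factor is bounded in $C^1$, and $ma\le\widetilde R\le C$. It solves \eqref{flow} with the time dependent speed
\[
F_{\widetilde t}(s):=as+\frac\alpha4s^2,
\]
whose derivative is positive on $[ma,\infty)$. Moreover,
\[
-\frac{\d}{\d\widetilde t}\log a=8\pi a+\frac\alpha4\int_{\Sbb^2}\widetilde R^2\d\widetilde V\in[c,C].
\]
Hence $\widetilde t$ ranges over $[0,\infty)$, $F_{\widetilde t}(s)\to F_\infty(s):=\frac\alpha4s^2$, and $(\partial_{\widetilde t}F_{\widetilde t})(\widetilde R)\to0$ uniformly.

We now follow Section \ref{sec_conv} with $r=\rho=8\pi$. Since $F_{\widetilde t}'$ lies between positive constants near $8\pi$, Lemma \ref{lem_int} (ii) and (iii) remain valid, and so does \eqref{uniform}. In the proof of Proposition \ref{prop_curv}, Step 1 is unchanged, except that $\Box F$ acquires the additional term $\partial_{\widetilde t}F_{\widetilde t}=o(1)$. Step 2 holds as in case (b), because $\widetilde R$ is bounded. In Step 3 we use the levels $\pm F_\infty(\rho\pm\delta)$, and the additional term is absorbed by $-c(\delta)$. Thus $\widetilde R\to8\pi$ uniformly.

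The equation is now uniformly parabolic, and the proof of Lemma \ref{lem_reg} bounds all derivatives. The derivation of \eqref{decay} does not differentiate the speed in time, so $\widetilde g$ converges exponentially in $\widetilde t$ to a round metric.
\end{proof}

\section{Comments}\label{sec_comments}
For a surface of nonpositive Euler characteristic, a background metric of type (N) is found by solving a Poisson equation. In this case Corollary \ref{cor_rg} proves the uniformization theorem by RG-2 flow, as asked in \cite{branding}. On $\Sbb^2$ and $\R P^2$ we prove convergence, but as in \cite{bsy} we use that every metric on $\Sbb^2$ is conformally round.

Our results do not cover speeds on $(0,\infty)$ that are singular at zero, such as $\log s$, nor bounded speeds on $(0,\infty)$ that have no parabolic extension across zero. Proposition \ref{prop_sphere} and Theorem \ref{thm_gradient} hold for these as well, since they use only $F'>0$. What is missing is a positive lower bound for $R$ in finite time in the first case, and Step 2 of Proposition \ref{prop_curv} in the second.

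\end{document}
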